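# Sublinear-Width Logical Bases for Abelian Lifted-Product Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost of addressing a logical qubit grows with the weight of its Pauli representatives. Logical spectroscopy gives a complete conjugate basis for lifted products over an odd-order Abelian group $G$, but at positive design rate that basis always contains an operator of weight at least $|G|$. We show that this linear cost can be avoided, for groups of any order.

Let the seeds be built from $D$ shifts and lose rank only in codimension $c\ge2$, and let $\lambda$ be the length of the shortest relation among the shifts in $G$. We construct, in polynomial time, a complete conjugate basis of width $O(|G|/\lambda^{c-1})$. At positive design rate and large $\lambda$, all but an arbitrarily small fraction of its pairs have constant weight. The bound is attained for every $D$ and $c$. For random $r\times s$ monomial seeds at lift length $\ell$, it gives width $O(\ell^{1-(s-r)/((r-1)(s-1))})$, which is $O(\ell^{2/3})$ for $3\times7$ seeds. For $2\times s$ seeds we determine the optimal width to be $\Theta(\ell^{1/(s-1)})$.

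## I. Introduction

Computing with a CSS code $C$ that encodes $k$ qubits requires a *complete conjugate basis*: logical representatives $Z_1,\dots,Z_k$ and $X_1,\dots,X_k$ with $Z_i\cdot X_j=\delta_{ij}$. Their weights control the ancilla cost of logical measurement [3]. Following Lee [1], the *width* of a basis is the largest weight in it, and $B(C)$ is the least width of a complete conjugate basis.

The main theorem of Ref. [1] constructs such a basis for lifted-product (LP) codes [2] over an odd-order Abelian group $G$. It splits the group algebra into fields, called packets, and solves each one separately. The width is then measured code by code. At positive design rate it is always at least $|G|$ (Sec. II A), a constant fraction of the blocklength for a fixed seed shape.

In this paper we treat the shifts in the seeds as $D$ independent variables, so that $G$ becomes a $D$-dimensional torus. Two numbers then govern the width. One is the length $\lambda$ of the shortest period of the torus. The other is the codimension $c$ of the set on which the seeds lose rank. Theorem 8 states that

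$$
B(C)=O\!\left(|G|/\lambda^{c-1}\right) \tag{1}
$$

for every finite Abelian group, with a constant that depends only on the seeds as Laurent polynomials. Randomly chosen shifts have $\lambda$ of order $|G|^{1/D}$, so the saving is a power of $|G|$.

| Seed pattern | $D$ | $c$ | Packet basis [1], odd $\ell$ | This work, odd or even $\ell$ |
|---|---|---|---|---|
| $2\times4$ monomial | 3 | 3 | $\ge\ell$ | $\Theta(\ell^{1/3})$ |
| $2\times5$ monomial | 4 | 4 | $\ge\ell$ | $\Theta(\ell^{1/4})$ |
| $3\times7$ monomial | 12 | 5 | $\ge\ell$ | $O(\ell^{2/3})$ |
| $4\times10$ monomial | 27 | 7 | $\ge\ell$ | $O(\ell^{7/9})$ |
| $5\times9$ monomial | 32 | 5 | $\ge\ell$ | $O(\ell^{7/8})$ |
| $3\times7$, 3 monomials and 18 binomials | 30 | 5 | $\ge\ell$ | $O(\ell^{13/15})$ |

**Table I. Basis width of $\mathsf{LP}(A,A^\dagger)$ with random exponents in $\mathbb Z_\ell$.** The last column holds with probability arbitrarily close to one (Corollary 11). Entries with $\Theta$ are optimal over all bases.

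Light spanning sets do not suffice for Eq. (1), because inverting their Gram matrix can make them dense. We first show that syndromes can be cancelled along sets of dimension $D-c+1$. We then borrow constant-weight logical qubits to record these cancellations, which makes the pairing exact without inverting a global Gram matrix.

**Relation to prior work.** Zheng et al. [4] construct canonical bases for the cyclic sectors of LP codes, including even lifts. Bhardwaj et al. [5] and Hong [6] give bases generated by a group action for non-Abelian LP codes. Reference [7] develops symmetry-aware searches for lighter bases.

The closest results on weight are those of Okada and Kasai [8] and Lee [9]. They design codes in which a pivot determinant or pairing polynomial is a monomial, and obtain low-weight bases made of full orbits. On those codes their bases are better than ours. Their constructions need full rank at the trivial character, which fully populated binary monomial seeds with at least two rows never have. We know of no earlier sublinear width bound for such seeds, or for generic seeds of a given pattern.

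The Laurent-polynomial description of codes, and the use of Krull dimension in it, come from Haah [10]; see also Ref. [11]. Moving logical operators onto thin sets goes back to Bravyi and Terhal [12], and Lemma 4 is modeled on the Federer–Fleming deformation theorem [13]. Our move systems generalize spanning trees and cotrees [14].

The paper is organized as follows. Section II sets up the torus and proves two rules for reducing syndromes. Section III proves the basis theorem, and Sec. IV proves the lower bounds. Section V treats random quasi-cyclic codes, and Sec. VI discusses limitations.

## II. Lattice Decomposition

### A. The packet picture and its width

Consider a three-term complex of free $\mathbb F_2[G]$-modules of ranks $q_2,q_1,q_0$, with qubits in the middle, and put $\kappa=q_1-q_0-q_2$. Then $k\ge\kappa|G|$, and positive design rate means $\kappa>0$.

If $|G|$ is odd, the trivial packet is a complex of binary vector spaces of the same three dimensions. It therefore carries at least $\kappa$ logical qubits. Every vector in this packet is constant on $G$-orbits. Hence, when $\kappa>0$, a basis whose representatives each lie in one packet has width at least $|G|$. This applies to the basis of Ref. [1], and also to its packet-preserving stabilizer reductions.

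### B. Seeds over the Laurent ring

Let $S=\mathbb F_2[x_1^{\pm1},\dots,x_D^{\pm1}]$, with monomials $x^a$ for $a\in\mathbb Z^D$. A bar inverts the variables, and $\dagger$ is the barred transpose. The *support* of a vector is the set of points $a$ that occur in its terms $x^ae_i$. Distances use the maximum norm, and a *box* is a product of integer intervals. Fix a complex

$$
S^{q_2}\xrightarrow{\ \partial_2\ }S^{q_1}\xrightarrow{\ \partial_1\ }S^{q_0}. \tag{2}
$$

A surjection $\varphi:\mathbb Z^D\to G$ onto a finite Abelian group reduces Eq. (2) to a complex over $R=\mathbb F_2[G]$. This defines a CSS code $C$ on $q_1|G|$ qubits with $H_X=\partial_1$ and $H_Z=\partial_2^\dagger$. We also write $\varphi$ for the reduction of vectors, and set

$$
\Gamma=\ker\varphi\subset\mathbb Z^D,\qquad \lambda=\min_{0\ne v\in\Gamma}\|v\|_\infty .
$$

The cube $[0,\lambda)^D$ injects into $G$, so $\lambda^D\le|G|$.

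The *excitation ideals* are the annihilators of $\operatorname{coker}\partial_1$ and $\operatorname{coker}\partial_2^\dagger$ over $S$. We assume throughout that both have codimension at least $c$, where $2\le c\le D$. The unit ideal is allowed. Put

$$
e=D-c,\qquad W=|G|/\lambda^{c-1}\ \ge\ \lambda^{e+1}.
$$

Over the fraction field of $S$, the map $\partial_1$ is onto and $\partial_2$ is injective. The middle homology of Eq. (2) thus has rank $\kappa\ge0$.

For $\mathsf{LP}(A,B)$, take $A\in S^{r_A\times n_A}$ and $B\in S^{r_B\times n_B}$, with

$$
\partial_1=\begin{pmatrix}A\otimes I& I\otimes B\end{pmatrix},\qquad
\partial_2=\begin{pmatrix}I\otimes B\\ A\otimes I\end{pmatrix}.
$$

Every Abelian LP code arises this way, and $\kappa=(n_A-r_A)(r_B-n_B)$. The two cokernels are $\operatorname{coker}A\otimes\operatorname{coker}B$ and $\operatorname{coker}A^\dagger\otimes\operatorname{coker}B^\dagger$.

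If $r_A\le n_A$ and $n_B\le r_B$, the maximal minors of $A$ annihilate the first cokernel and those of $B^\dagger$ annihilate the second. Our assumption then holds whenever each seed loses rank only in codimension at least $c$. For $c=2$, it suffices that the maximal minors of each seed have no common factor.

Implied constants depend on the complex (2), but never on $G$ or $\varphi$. For the rest of this section, $\partial:S^{q_1}\to S^q$ denotes either $\partial_1$ or $\partial_2^\dagger$, and $\mathfrak a$ is its excitation ideal. For $J\subseteq\{1,\dots,D\}$, let $S_J$ be the Laurent ring in the variables indexed by $J$.

**Lemma 1 (Annihilators in few variables).** *If $|J|=e+1$, then $\mathfrak a\cap S_J$ contains a nonzero element $f_J$. If $|J|\ge e+2$, it contains two coprime nonzero elements. For each $f\in\mathfrak a$ there is an $S$-linear map $\sigma_f:S^q\to S^{q_1}$ with $\partial\sigma_f=f\cdot\mathrm{id}$.*

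*Proof.* The dimension of a finitely generated algebra over a field is the largest number of algebraically independent elements in it. Since $S_J/(\mathfrak a\cap S_J)$ embeds in $S/\mathfrak a$, its dimension is at most $e$. This gives the first claim.

If $|J|\ge e+2$, then $\mathfrak a\cap S_J$ lies in no principal prime ideal. Choose a nonzero $f$ in it. By prime avoidance, it contains a nonzero $g$ divisible by no irreducible factor of $f$.

Finally, define $\sigma_f(e_i)$ to be any preimage of $fe_i$. ∎

Fix these finitely many polynomials and maps for both choices of $\partial$. Multiply each $f_J$ by a monomial so that its lexicographically largest monomial is $1$. Let $\tau\ge1$ bound the absolute values of all exponents in these data and in $\partial_1,\partial_2$.

### C. Tiling the torus

**Lemma 2 (Periodic tiling).** *For $\lambda\ge2$, there is a $\Gamma$-periodic partition of $\mathbb Z^D$ into boxes, called tiles, with sides at most $\lambda$. There are $O(|G|/\lambda^D)$ tiles modulo $\Gamma$, and any cube of side $O(\lambda)$ meets $O(1)$ tiles.*

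*Proof.* Let $\mu=\lfloor\lambda/2\rfloor$. Choose a maximal union $P$ of cosets of $\Gamma$ whose distinct points are at distance at least $\mu$. The cubes $p+[0,\mu)^D$ for $p\in P$ are disjoint. Hence $P$ has at most $|G|/\mu^D$ cosets, and has $O(1)$ points in any cube of side $O(\lambda)$.

By maximality, the cubes $p+(-\mu,\mu)^D$ cover $\mathbb Z^D$. Those belonging to one coset are disjoint. Order the cosets, and remove from each cube the cubes of earlier cosets. Only $O(1)$ cubes are removed, so cutting along their faces divides the remainder into $O(1)$ boxes. Do this for one cube per coset and translate by $\Gamma$. ∎

Each tile injects into $G$. A coordinate of a point is *free* if it is at distance greater than $\tau$ from both ends of the corresponding interval of its tile. A point is *terminal* if it has at most $e$ free coordinates. There are $O(|G|/\lambda^c)$ terminal points in $G$.

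### D. Two reduction rules

For a nonterminal point $a$, let $J(a)$ index its first $e+1$ free coordinates. The *local moves* based at $a$ are

$$
m_{a,i}=\sigma_{f_{J(a)}}(x^ae_i),\qquad \partial m_{a,i}=f_{J(a)}\,x^ae_i \qquad(1\le i\le q). \tag{3}
$$

Each is supported within distance $\tau$ of $a$. Its syndrome is $x^ae_i$ plus terms at lexicographically smaller points of the same tile.

**Lemma 3 (Sweeping rule).** *For each $s\in S^q$ there is a unique sum $h(s)$ of local moves such that $s+\partial h(s)$ is supported on terminal points. The map $h$ is $\mathbb F_2$-linear and commutes with translation by $\Gamma$. If $s$ is a single term, then $h(s)$ uses $O(\lambda^{e+1})$ moves, all based in the tile of $s$.*

*Proof.* In each tile, repeatedly cancel the largest nonterminal term using Eq. (3). Triangularity gives termination and uniqueness. Uniqueness gives linearity and $\Gamma$-equivariance.

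Start from a single term at $a$. We claim that at every point $b$ reached, each free coordinate that differs from that of $a$ is among the first $e+1$ free coordinates of $b$.

A move at $b$ changes only coordinates in $J(b)$. Thus every free coordinate of a resulting point $b'$ was already free at $b$. If such a coordinate differs from that of $a$, it lies in $J(b)$, either by induction or because it was just changed. It is therefore among the first $e+1$ free coordinates of $b'$, which proves the claim.

Apart from at most $e+1$ coordinates, each coordinate of a reached point thus equals that of $a$ or takes one of $O(1)$ nonfree values. There are $O(\lambda^{e+1})$ such points. ∎

The second rule controls what sweeping leaves behind. For a finite set $\mathcal A\subset\mathbb Z$, let $N_d(\mathcal A,\rho)$ be the set of points of $[\min\mathcal A-\rho,\max\mathcal A+\rho]^D$ with at most $d$ coordinates at distance greater than $\rho$ from $\mathcal A$. This is a thickened $d$-skeleton, and it grows with $\rho$.

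**Lemma 4 (Skeleton rule).** *Suppose $y\in S^{q_1}$ is supported on $N_D(\mathcal A,\tau)$ and $\partial y$ is supported on $N_e(\mathcal A,\tau)$. Then there is $z\in\ker\partial$ such that $y+z$ is supported on $N_{e+1}(\mathcal A,(3D+1)\tau)$.*

*Proof.* Let $d\ge e+2$ and $\rho\ge\tau$, and suppose $y$ is supported on $N_d(\mathcal A,\rho)$. We show that adding an element of $\ker\partial$ moves $y$ onto $N_{d-1}(\mathcal A,\rho+3\tau)$. Applying this for $d=D,\dots,e+2$ proves the lemma.

Take $J$ with $|J|=d$. Let $U\subset\mathbb Z^J$ be a product of maximal intervals of $[\min\mathcal A,\max\mathcal A]$ that are at distance greater than $\rho$ from $\mathcal A$. A point lies *over* $U$ if its $J$-coordinates lie in $U$. Write $U^t$ for $U$ enlarged by $t$ in every direction, or shrunk if $t<0$.

Let $y_U$ be the part of $y$ over $U$. On its support, the coordinates outside $J$ are within $\rho$ of $\mathcal A$. The pieces $y_U$ for different $(J,U)$ are disjoint, and the rest of $y$ already lies on $N_{d-1}(\mathcal A,\rho)$. It suffices to treat one piece. If $U^{-3\tau}$ is empty, the piece already lies on $N_{d-1}(\mathcal A,\rho+3\tau)$, so assume it is not.

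Since $d>e$, we have $\partial y_U=\partial y=0$ over $U^{-\tau}$. Take coprime $f,g\in\mathfrak a\cap S_J$ from Lemma 1. We solve two linear systems, separately for each vector component and each value of the coordinates outside $J$. Whenever the right-hand side is zero we take the zero solution.

First, there is $w$ supported over $U^\tau$ with $fw=y_U$ over $U$. Indeed, the transpose of this system is multiplication by $\bar f$, which is injective. Put $s=\partial w$. Then $fs=\partial(fw)=0$ over $U^{-\tau}$.

Second, there is $v$ supported over $U^{-\tau}$ with

$$
gv=s,\qquad fv=0\qquad\text{over }U^{-2\tau}. \tag{4}
$$

By linear duality, we need $p_1\cdot s=0$ whenever $p_1,p_2$ are supported in $U^{-2\tau}$ and $\bar gp_1+\bar fp_2=0$. Coprimality gives $p_1=\bar f\psi$. The extreme exponents of each variable add under multiplication, so $\psi$ is supported in $U^{-\tau}$. Hence $p_1\cdot s=\psi\cdot(fs)=0$, as required.

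Now set

$$
z_U=(f+\sigma_f\partial)w+(g\sigma_f+f\sigma_g)v
=fw+\sigma_f(s+gv)+\sigma_g(fv).
$$

The first expression shows that $\partial z_U=0$. The second, together with Eq. (4), shows that $z_U=y_U$ over $U^{-3\tau}$.

Thus $y_U+z_U$ is supported over $U^{3\tau}\setminus U^{-3\tau}$, where some $J$-coordinate is within $\rho+3\tau$ of $\mathcal A$. Its coordinates outside $J$ are within $\rho+2\tau$ of $\mathcal A$. It therefore lies on $N_{d-1}(\mathcal A,\rho+3\tau)$. ∎

### E. Thin move systems

A *move system* for a binary check matrix is a family of vectors whose syndromes form a basis of the image of that matrix. We call it *thin* if it has two properties.

- **(M1)** The syndrome of any one qubit is the sum of the syndromes of $O(W)$ moves, and the union of the supports of these moves has size $O(W)$.
- **(M2)** Apart from $O(W)$ *exceptional* moves, each qubit lies in $O(1)$ moves.

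**Proposition 5.** *Let $\lambda\ge2$. There is a set $\Sigma\subset G$ of size $O(W)$ with the following properties.*

*(i) If $y\in R^{q_1}$ has its syndrome on terminal points, then $y=y'+\varphi(z)$, where $y'$ is supported on $\Sigma$ and $z\in S^{q_1}$ satisfies $\partial z=0$.*

*(ii) The images of the local moves, together with exceptional moves supported on $\Sigma$, form a thin move system for $\partial$ on $G$.*

*Proof.* (i) Write $y=\sum_U\varphi(y_U)$, where $U$ runs over the tiles modulo $\Gamma$ and $y_U$ is supported in $U$. The map $h$ descends to $G$ and vanishes on $\partial y$. Therefore

$$
y=\sum_U\varphi(\tilde y_U),\qquad \tilde y_U=y_U+h(\partial y_U).
$$

Translate so that $U$ contains the origin. Let $\mathcal A_U$ be the set of interval endpoints of the tiles within distance $\tau$ of $U$. By Lemma 2, it has $O(1)$ elements, each of size $O(\lambda)$.

The vector $\tilde y_U$ is supported on $N_D(\mathcal A_U,\tau)$. Its syndrome lies on terminal points of these tiles, and hence on $N_e(\mathcal A_U,\tau)$. Lemma 4 moves $\tilde y_U$ onto a set of $O(\lambda^{e+1})$ points that does not depend on $y$. Let $\Sigma$ be the union of the images of these sets. Then $|\Sigma|=O(\lambda^{e+1}|G|/\lambda^D)=O(W)$.

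(ii) Choose a basis of the syndromes in $\operatorname{im}\partial$ that lie on terminal points. It has $O(|G|/\lambda^c)$ elements. By (i), they have preimages supported on $\Sigma$, and we take these as the exceptional moves.

Lemma 3 and triangularity show that the syndromes of all the moves form a basis of $\operatorname{im}\partial$. One qubit violates $O(1)$ checks, so Lemma 3 and the bound on $|\Sigma|$ give (M1). Property (M2) holds because local moves have bounded range. ∎

## III. Sublinear Basis Theorem

### A. Borrowed pairs

The next lemma applies to any CSS code with $n$ qubits and $k$ logical qubits. Let the columns of $m$ and $m'$ be move systems for $H_X$ and $H_Z$. Define linear maps $\alpha,\alpha'$ by

$$
H_Xm\alpha=H_X,\qquad H_Zm'\alpha'=H_Z,
$$

and put $p=I+m\alpha$ and $p'=I+m'\alpha'$. Then $H_Xp=0$ and $H_Zp'=0$. The two systems have $n-k$ moves in total.

**Lemma 6 (Borrowing).** *Adjoin one unchecked qubit for each move. The $n$ pairs*

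$$
Z_j=\bigl(pe_j,\ \alpha e_j,\ m'^{\mathsf T}pe_j\bigr),\qquad
X_j=\bigl(p'e_j,\ m^{\mathsf T}e_j,\ \alpha'e_j\bigr) \tag{5}
$$

*form a complete conjugate basis of the enlarged code. If both move systems are thin, its width is $O(W)$.*

*Proof.* These vectors satisfy all checks. Working modulo two,

$$
\begin{aligned}
Z_i\cdot X_j&=pe_i\cdot(p'e_j+m'\alpha'e_j)+m\alpha e_i\cdot e_j\\
&=(pe_i+m\alpha e_i)\cdot e_j=\delta_{ij}.
\end{aligned}
$$

The enlarged code has $k+(n-k)=n$ logical qubits, so the basis is complete.

By (M1), the vectors $pe_j$, $p'e_j$, $\alpha e_j$ and $\alpha'e_j$ have weight $O(W)$. By (M2), applying $m^{\mathsf T}$ or $m'^{\mathsf T}$ to a vector of weight $w$ gives weight $O(w+W)$. ∎

### B. Spare logical qubits

We cannot add qubits to $C$, and $C$ may have far fewer than $n-k$ logical qubits to lend. We therefore eliminate most checks locally before applying Lemma 6.

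**Lemma 7 (Local elimination).** *Fix $\delta>0$, and allow implied constants to depend on $\delta$. For all sufficiently large $\lambda$, there are vectors $\zeta_j,\xi_j$ of weight $O(1)$ with $\zeta_i\cdot\xi_j=\delta_{ij}$, indexed by $I_{\rm sp}\sqcup I_{\rm res}$, and a CSS code $C_{\rm res}$ on the qubits $I_{\rm res}$, such that:*

*(i) $|I_{\rm res}|\le\delta|G|$ and $|I_{\rm sp}|\ge(\kappa-\delta)|G|$.*

*(ii) Adjoin unchecked qubits $I_{\rm sp}$ to $C_{\rm res}$. Substituting $\zeta_j$ and $\xi_j$ for the single-qubit $Z$ and $X$ operators turns any complete conjugate basis of this code into one of $C$.*

*(iii) Both check matrices of $C_{\rm res}$ have thin move systems.*

*Proof.* Cut each tile, $\Gamma$-periodically, into *cells* of side $b$, allowing the last interval in each direction to be shorter. A point is *inner* if every coordinate is at distance greater than $\tau$ from both ends of its cell. Inner points are nonterminal.

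Call a check or a local move inner if it is based at an inner point. It is then supported in that cell. All other checks and moves are *outer*. A tile with sides $L_1,\dots,L_D$ has at most

$$
\sum_j 2(\tau+1)(L_j/b+1)\prod_{i\ne j}L_i
$$

points that are not inner. By Lemma 2, there are $O(|G|/b+|G|/\lambda)$ outer checks, with a constant independent of $b$.

The inner checks define a code $C_0$ that is a direct sum over cells and has at least $\kappa|G|$ logical qubits. Consider a cell with $k_0$ logical qubits that meets $h_X$ outer $X$-checks and $h_Z$ outer $Z$-checks. Its $Z$-classes commuting with all outer checks form a subspace of codimension at most $h_X$. The corresponding $X$-subspace has codimension at most $h_Z$. The pairing between these subspaces has rank at least $k_0-h_X-h_Z$.

Choose a maximal set of conjugate pairs in these subspaces, and index them by $I_{\rm sp}$. Complete them to a conjugate basis of the cell, indexing the additional pairs by $I_{\rm res}$. Take all representatives $\zeta_j,\xi_j$ inside the cell. Each outer check meets $O(1)$ cells, independently of $b$, so

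$$
|I_{\rm res}|=O(|G|/b+|G|/\lambda).
$$

Choosing $b$ to be a large constant gives (i) for large $\lambda$.

An outer check is a logical operator of $C_0$ that acts trivially on the qubits $I_{\rm sp}$. The outer checks therefore define a CSS code $C_{\rm res}$ on the logical qubits $I_{\rm res}$ of $C_0$. Imposing them on $C_0$ gives $C$, which proves (ii).

For (iii) we treat the $X$-checks; the other side is symmetric. Define

$$
\iota(e_j)=\zeta_j\quad(j\in I_{\rm res}),\qquad \pi(y)=(y\cdot\xi_j)_{j\in I_{\rm res}}.
$$

The check matrix of $C_{\rm res}$ is $\partial_1\iota$. If $y$ satisfies the inner $X$-checks, then $y+\iota\pi y$ is a sum of spare vectors $\zeta_j$ and inner $Z$-stabilizers. Hence $\partial_1\iota\pi y=\partial_1y$.

By Eq. (3), the matrix of inner checks evaluated on inner moves is unitriangular and block diagonal over cells. Each outer move $m_t$ of Proposition 5 can thus be corrected by inner moves to a vector $\hat m_t$ satisfying all inner checks. The correction stays in the cells that $m_t$ meets.

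We claim that the vectors $\pi\hat m_t$ form a thin move system for $\partial_1\iota$. Their syndromes $\partial_1\hat m_t$ are independent, since they differ from the $\partial_1m_t$ only by syndromes of inner moves.

For spanning, write $\partial_1\zeta_j=\sum_t\alpha_t\partial_1m_t$. The vector

$$
\zeta_j+\sum_{t\ \mathrm{outer}}\alpha_t\hat m_t
$$

satisfies the inner checks, and its syndrome is a combination of syndromes of inner moves. Unitriangularity forces that combination to vanish. Thus $\partial_1\zeta_j=\sum_{t\ \mathrm{outer}}\alpha_t\partial_1\hat m_t$.

Finally, $\zeta_j$ has bounded weight, cells have bounded size, and $\pi\hat m_t$ involves only cells met by $m_t$. Properties (M1) and (M2) therefore pass from the $m_t$ to the $\pi\hat m_t$. ∎

**Theorem 8 (Sublinear conjugate basis).** *Fix a complex (2) whose excitation ideals have codimension at least $c$, with $2\le c\le D$. There is a constant $K$ such that, for every finite Abelian group $G$ and every surjection $\varphi:\mathbb Z^D\to G$, the code $C$ has a complete conjugate basis of width at most*

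$$
K\,|G|/\lambda^{c-1}.
$$

*The basis can be computed deterministically in time polynomial in $|G|$.*

*If $\kappa>0$ and $0<\varepsilon\le1/2$, there are constants $K_\varepsilon$ and $\lambda_\varepsilon$ such that for $\lambda\ge\lambda_\varepsilon$ the basis can be chosen with width at most $K_\varepsilon|G|/\lambda^{c-1}$, and with all but $\varepsilon k$ of its pairs having weight at most $K_\varepsilon$.*

*Proof.* For bounded $\lambda$, any conjugate basis satisfies the first bound once $K$ is large enough. Assume that $\lambda$ is large.

Suppose $\kappa>0$. Apply Lemma 7 with $\delta=\varepsilon\kappa$, taking $\varepsilon=1/2$ for the first assertion. Then $|I_{\rm sp}|\ge|I_{\rm res}|$. Lemma 6 for $C_{\rm res}$ needs at most $|I_{\rm res}|$ unchecked qubits, which we take from $I_{\rm sp}$.

The pairs (5), together with the single-qubit pairs on the unused spare qubits, form a complete conjugate basis. By Lemma 7(ii), they give such a basis of $C$, and the substitution multiplies weights by $O(1)$. The pairs (5) have weight $O(W)$, and their number is $|I_{\rm res}|\le\varepsilon\kappa|G|\le\varepsilon k$. All other pairs have weight $O(1)$.

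Suppose $\kappa=0$. We first show that $\ker\partial_1=\operatorname{im}\partial_2$ over $S$. The homology has rank zero, so any $z\in\ker\partial_1$ satisfies $uz=\partial_2w$ for some nonzero $u\in S$. Take coprime $f,g$ from Lemma 1 for the map $\partial_2^\dagger$. Taking adjoints gives $\sigma_f^\dagger\partial_2=\bar f$ and $\sigma_g^\dagger\partial_2=\bar g$.

Thus $u$ divides every entry of both $\bar fw$ and $\bar gw$. Since $S$ has unique factorization, $u$ divides $w$, and $z=\partial_2(w/u)$.

Proposition 5(i) now shows that every $Z$-logical class has a representative on $\Sigma$. The same argument applies to the $X$-classes. Choosing these representatives in any conjugate basis gives width $O(W)$.

The polynomials of Lemma 1 are computed once from the seeds. Every remaining step is a greedy choice on $G$ or binary linear algebra of size $O(|G|)$, which gives the running time. ∎

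**Addressable output.** For $\kappa>0$, each pair is labeled by a cell and an index within that cell. Fixed lexicographic conventions make these labels reproducible. The constant-weight pairs are translates of boundedly many templates, since each fits in a cube of side $b$.

**Lifted products.** By Sec. II B, Theorem 8 applies to $\mathsf{LP}(A,B)$ whenever $r_A\le n_A$, $n_B\le r_B$, and both seeds lose rank only in codimension at least $c$. On $G=\mathbb Z_L^D$, it lowers the width from order $L^D$ to $O(L^{D-c+1})$, for even as well as odd $L$.

## IV. Lower Bounds

Both bounds in this section apply to every spanning set of one logical sector. They therefore hold even for bases of mixed Pauli type, whose $X$ and $Z$ parts span the two sectors [9].

**Proposition 9 (Sharpness).** *For every $2\le c\le D$ there is a fixed seed $A$, losing rank in codimension $c$, with the following property. For all integers $\lambda\ge2$ and $M\ge\lambda^{D-c+1}$, there is a lift of order $|G|=\lambda^{c-1}M$ and shortest period $\lambda$ such that*

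$$
B\bigl(\mathsf{LP}(A,A^\dagger)\bigr)\ge|G|/\lambda^{c-1}.
$$

*Proof.* Take the $1\times D$ seed with entries $a_j=1+x_j$ for $j\le c$, and $a_j=(1+x_1)(1+x_j)$ for $j>c$. These generate an ideal of codimension $c$.

Let $G=\mathbb Z_\lambda^{c-1}\times\mathbb Z_M$. Send $x_1,\dots,x_{c-1}$ to the generators of the first $c-1$ factors, and send $x_{c+i}$ to $\lambda^i\in\mathbb Z_M$ for $0\le i\le e$.

A period $v$ with $\|v\|_\infty<\lambda$ has $v_1=\dots=v_{c-1}=0$. It also has $\sum_i\lambda^iv_{c+i}=0$, because this integer is a multiple of $M$ of absolute value less than $M$. Hence $v=0$. As $\lambda e_1\in\Gamma$, the shortest period is $\lambda$.

An element $(u,w)\in R^{D\times D}\oplus R$ of $\ker\partial_1$ satisfies

$$
\sum_i a_iu_{i1}+\bar a_1w=0 .
$$

Project to $\mathbb F_2[\mathbb Z_M]$ by setting $x_1=\dots=x_{c-1}=1$. The equation becomes $(1+x_c)u_{c1}=0$, so the image of $u_{c1}$ is either zero or the all-ones vector.

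This defines a linear functional on $\ker\partial_1$. It vanishes on stabilizers, for which $u_{c1}$ is a multiple of $\bar a_1$. It is nonzero on the cycle whose only nonzero entry is $u_{c1}=\sum_{i<M}x_c^i$. Every spanning set thus contains a representative on which it is nonzero, and that representative has weight at least $M$. ∎

**Proposition 10 (Winding bound).** *In the setting of Theorem 8, suppose the $X$-checks or the $Z$-checks of $C$ are linearly dependent. Then $B(C)\ge\lambda/(2\tau)$.*

*Proof.* Suppose the $X$-checks are dependent. Let $y\in R^{q_1}$ have zero syndrome and weight $w<\lambda/(2\tau)$. Join two points of its support if their distance in $G$ is at most $2\tau$. Each connected component has zero syndrome.

Lift a component to $\mathbb Z^D$ along a spanning tree. The syndrome of the lift has diameter at most $2\tau w<\lambda$, so it injects into $G$ and must vanish. Thus $y$ is the image of a cycle over $S$. The same is true of every $Z$-stabilizer.

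If $B(C)<\lambda/(2\tau)$, every cycle over $R$ is therefore the image of a cycle over $S$. Equivalently, $\operatorname{Tor}_1^S(N,R)=0$, where $N=\operatorname{coker}\partial_1$ over $S$.

For a basis $v_1,\dots,v_D$ of $\Gamma$, the elements $x^{v_i}+1$ form a regular sequence in $S$ with quotient $R$. Hence the first Koszul homology of this sequence on $N$ vanishes. Dependence of the checks means $N\otimes_SR\ne0$, so we may localize at a maximal ideal in the support of that module.

For a nonzero finitely generated module over a Noetherian local ring, a sequence in the maximal ideal with vanishing first Koszul homology is regular on the module [15, Theorem 16.5]. This forces $\dim N\ge D$, contradicting $\dim N\le e$. ∎

## V. Applications

Fix $2\le r<s$ and an $r\times s$ pattern whose $(i,j)$ entry is a sum of $w_{ij}\ge1$ monomials. Scaling rows and columns by monomials only permutes qubits and checks. We may thus normalize to $1$ one monomial in each entry of the first row and first column. This leaves

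$$
D=\sum_{i,j}w_{ij}-r-s+1
$$

exponents, which we draw independently and uniformly from $\mathbb Z_\ell$. For monomial seeds, $D=(r-1)(s-1)$.

**Corollary 11 (Random quasi-cyclic codes).** *Assume that $D\ge3$ or that $\ell$ is prime. For every $\eta>0$ there is $K_\eta$, independent of $\ell$, such that with probability at least $1-\eta$ the code $C=\mathsf{LP}(A,A^\dagger)$ satisfies*

$$
B(C)\le K_\eta\,\ell^{\,1-(s-r)/D}.
$$

*For monomial seeds, the same event gives $B(C)\ge\ell^{1/D}/K_\eta$. In particular, $2\times s$ monomial seeds have $B(C)=\Theta(\ell^{1/(s-1)})$ on this event.*

*Proof.* Regard each monomial as an independent nonzero variable over $\overline{\mathbb F}_2$. The resulting map to $r\times s$ matrices has fibers of dimension at most $\sum_{i,j}(w_{ij}-1)$. Matrices of rank less than $r$ form a variety of codimension $s-r+1$. Its preimage therefore has at least this codimension.

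The space of variables is the product of the scaling torus and the normalized slice, and the preimage is invariant under scaling. Its codimension in the slice is thus also at least $s-r+1$. Theorem 8 applies with $c=s-r+1$.

A nonzero $v\in\mathbb Z^D$ is a period with probability $d/\ell$, where $d=\gcd(v_1,\dots,v_D,\ell)$. At most $(3t/d)^D$ nonzero vectors of norm at most $t$ are divisible by $d$. Hence

$$
\Pr[\lambda\le t]\le\frac{(3t)^D}{\ell}\sum_{d\mid\ell}d^{\,1-D}\le\frac{2(3t)^D}{\ell}.
$$

With probability at least $1-\eta$, we therefore have $\lambda>\tfrac13(\eta\ell/2)^{1/D}$. Theorem 8 gives the upper bound.

A monomial seed evaluates to the all-ones matrix at the trivial character. Both $A$ and $A^\dagger$ then have nonzero cokernel, so the $X$-checks are dependent. Proposition 10 gives the lower bound.

If the exponents generate a proper subgroup of $\mathbb Z_\ell$, the code is a direct sum of copies of the code over that subgroup. Both bounds carry over, the lower one because a spanning set restricts to a spanning set of each copy. ∎

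The entries of Table I follow by substitution.

## VI. Discussion and Outlook

Theorem 8 gives a complete conjugate basis for Abelian lifts of any order, and improves the width of the packet construction by a factor of order $\lambda^{c-1}$. Proposition 9 shows that no better bound in terms of $|G|$, $\lambda$ and $c$ is possible.

**Packet labels.** The new representatives do not each lie in one packet, and translations need not act on them block-diagonally. Section II A shows that representatives confined to single packets cannot have sublinear width at positive design rate.

**Finite sizes.** The result is asymptotic, and its constants can be large. We claim no improvement for the individual codes with $\ell\le91$ tabulated in Ref. [1], and we report no numerical results. For a fixed pattern with $\kappa>0$, the constant-weight pairs also show that the distance stays bounded at large $\lambda$. The theorem narrows the gap between that distance and the width of a complete basis.

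**Open directions.** For random monomial seeds with $r\ge3$, we have not determined the exact exponent. Corollary 11 places it between $1/D$ and $1-(s-r)/D$. Lemma 6 holds for every CSS code, so it may also be useful for non-Abelian lifts that have light spare pairs and thin move systems.
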